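\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\quad}
\newcommand{\alg}[1]{\textbf{#1}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Wireless Capacity with Arbitrary Fixed Power in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the wireless capacity problem we are given links in a metric space, each with a transmission power, and ask for a largest subset that can transmit together in the SINR model. Halld\'orsson and Mitra gave a constant-factor approximation when the powers are length-monotone and sub-linear. We remove both assumptions. We give a deterministic constant-factor approximation for every power assignment, in every metric, and for every fixed path loss exponent.

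Our main tool also gives constant-factor approximations for scheduling and for weighted capacity under uniform power, again in every metric. The previous bounds for these two problems were logarithmic.
\end{abstract}

\maketitle

\section{Introduction.}

Can a wireless network be used efficiently when we have no say in how strongly its devices transmit? We study this question in the physical, or SINR, model, where a transmission succeeds if its signal exceeds the total interference and noise by a prescribed factor.

The input is a set of $n$ links, each a sender and a receiver in a metric space, together with a power for each link. The \emph{capacity} problem asks for a largest set of links that succeed simultaneously. In \emph{weighted capacity} we maximize the total weight instead. In \emph{scheduling} we partition all the links into as few such sets as possible.

Halld\'orsson and Mitra \cite{HM11} approximate capacity within a constant factor under two assumptions: a longer link transmits with at least as much power as a shorter one (the powers are \emph{length-monotone}), and its received signal is no stronger (they are \emph{sub-linear}). A shorter link is then both quieter and more tolerant of interference, so a greedy algorithm can prefer it. General powers admit no such order. One link may be loud and tolerant while another is quiet and fragile, and which is the better choice depends on the rest of the network.

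\subsection{Our Contributions.}

We show that no assumption on the powers is needed.

\begin{theorem}\label{thm:main}
For every fixed path loss exponent $\alpha>0$, there is a deterministic polynomial-time $O(1)$-approximation algorithm for capacity with an arbitrary given power assignment in an arbitrary metric.
\end{theorem}

Our second result concerns scheduling. A constant ratio for uniform power was claimed in \cite{HW09}, but the argument was faulty, and the problem was left open in \cite{HM11}.

\begin{theorem}\label{thm:uniform}
For every fixed $\alpha>0$, there are deterministic polynomial-time $O(1)$-approximation algorithms for scheduling and for weighted capacity with uniform power in an arbitrary metric.
\end{theorem}

Both theorems allow any amount of noise and hold for uni-directional and bi-directional links. The ratios depend only on $\alpha$, and a dependence on $\alpha$ is unavoidable unless P${}={}$NP \cite{HM11}. We do not obtain a constant ratio for scheduling or weighted capacity with arbitrary powers. For those problems Thm.~\ref{thm:main} gives $O(\log n)$.

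The proof separates two ways in which links can be packed. They can lie side by side, or a short link can be nested in the neighborhood of a long one. For the first, we treat interference as a potential. We repeatedly remove an approximate equilibrium from the instance, and certify the result by a random walk through the removed sets (Section~\ref{sec:flat}). This loses a constant factor, so we cannot afford it at every level of nesting. For nested links we therefore use a dynamic program with lossless merging steps (Sections~\ref{sec:general} and~\ref{sec:merge}). These steps need slack in the SINR constraints, which long chains of nested links supply.

\subsection{Related Work.}

Worst-case analysis in the SINR model began with Moscibroda and Wattenhofer \cite{MW06}. Capacity was approximated within a constant factor for uniform power in the plane in \cite{GHWW09,HW09}, and for length-monotone sub-linear powers in general metrics in \cite{HM11}. See \cite{MAW13} for a smaller constant under the same assumptions on the powers. For arbitrary given powers, the bounds we know of group the links by power or by received signal, and grow with the logarithm of the range of these quantities \cite{GHW14,EMM11}.

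For scheduling and weighted capacity with fixed powers, constant ratios were known for linear power; see \cite{FKV09,HM12} and the account in \cite{HT15b}. For uniform power the best ratios were, to our knowledge, $O(\log n)$ and $O(\log\Delta)$, where $\Delta$ is the ratio of the extreme link lengths.

Choosing the powers is a different problem. There, capacity has a constant-factor approximation \cite{K11,K12}, and in doubling metrics scheduling and weighted capacity have $O(\log^*\Delta)$-approximations \cite{HT15a,HT18}. These algorithms do not respect prescribed powers.

Several of our ingredients are borrowed. Lemma~\ref{lem:dom} is a finite form of the weak domination principle of potential theory. Its proof combines classical balayage with the Ptolemy inequality for quasi-metric kernels; see \cite{FNV14,GV17}. Lemma~\ref{lem:eq} follows the pattern of greedy selection and pruning in \cite{HM11}. We also use the perceptron argument \cite{N62}, the local-ratio technique \cite{BE85}, farthest-first traversal \cite{G85}, and the idea of representative families \cite{M85}.

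\section{Model and Preliminaries.}\label{sec:model}

A link $v$ has a sender $s_v$, a receiver $r_v$, a length $\ell_v=d(s_v,r_v)>0$ and a power $P_v>0$. For uni-directional links let $d_{uv}=d(s_u,r_v)$. For bi-directional links let $d_{uv}$ be the least distance between an endpoint of $u$ and an endpoint of $v$. Given a threshold $\beta\ge1$ and noise $N\ge0$, a set $S$ is \emph{feasible} if every $v\in S$ satisfies
\[
I_S(v):=\sum_{u\in S\setminus\{v\}}\frac{P_u}{d_{uv}^\alpha}\ \le\ T_v:=\frac{P_v}{\beta\ell_v^\alpha}-N .
\]
We call $T_v$ the \emph{tolerance} of $v$. We assume $T_v>0$, as other links can at best transmit alone. Put
\[
p_v=P_v^{1/\alpha},\qquad q_v=T_v^{-1/\alpha},\qquad t_v=p_vq_v ,
\]
and call $t_v$ the \emph{reach} of $v$. Write $d(u,v)$ for $d(r_u,r_v)$. Since $\ell_v\le t_v$, both models satisfy
\begin{equation}\label{eq:dist}
|d_{uv}-d(u,v)|\le t_u+t_v .
\end{equation}

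We write $P(A)$ for the total power of a set $A$, and likewise for weights. Implicit constants depend only on $\alpha$ and on other quantities declared constant. We count operations on real numbers. Running times are polynomial in $n$ and in the logarithms of the ranges of the positive distances, powers and tolerances.

\myparagraph{Signal strengthening.}
A set $S$ is an \emph{$M^\alpha$-signal set} if $I_S(v)\le T_v/M^\alpha$ for all $v\in S$. Distinct links of such a set satisfy $d_{uv}\ge Mp_uq_v$. The following fact does not depend on the geometry.

\begin{proposition}[\cite{HW09}]\label{prop:signal}
Let $a,b>0$, and suppose $I_S(v)\le aT_v$ for all $v\in S$. Then $S$ can be partitioned in polynomial time into at most $\lceil 2a/b\rceil^2$ sets $S'$, each with $I_{S'}(v)\le bT_v$ for all $v\in S'$.
\end{proposition}

\myparagraph{Fields.}
For links $u,v$, possibly equal, and a set $A$ of links, define
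\[
\rho(u,v)=d(u,v)+t_u+t_v,\qquad k(u,v)=\rho(u,v)^{-\alpha},\qquad h_A(v)=\sum_{u\in A}P_u\,k(u,v).
\]
The function $\rho$ is symmetric and obeys the triangle inequality. We call $h_A$ the \emph{field} of $A$. A link $v$ contributes $2^{-\alpha}T_v$ to the field at $v$.

A set $A$ is \emph{$a$-bounded} if $h_A(v)\le aT_v$ for all $v\in A$. It is \emph{$K$-flat} if $d(u,v)>K\max(t_u,t_v)$ for all distinct $u,v\in A$. By (\ref{eq:dist}), feasible sets are $2$-bounded. Conversely, a $4$-flat set has $d_{uv}\ge\rho(u,v)/3$ for $u\ne v$. So a $4$-flat $3$-bounded set splits into $O(1)$ feasible sets, by Prop.~\ref{prop:signal}.

The next two lemmas are proved in the appendix. The first says that a comparison between two fields need only be checked at the sources of the smaller one.

\begin{lemma}[Domination]\label{lem:dom}
Let $A,B$ be sets of links and $\lambda>0$. If $h_A(u)\le\lambda h_B(u)$ for all $u\in A$, then $h_A(x)\le4^\alpha\lambda h_B(x)$ for every link $x$.
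\end{lemma}

\begin{lemma}[Equilibrium]\label{lem:eq}
There is a constant $c>0$ such that, given any set $U$ of links, we can find in polynomial time a $3$-bounded set $A\subseteq U$ with $h_A(u)\ge cT_u$ for all $u\in U$.
\end{lemma}

We call such a set $A$ an \emph{equilibrium} of $U$.

\section{Flat Sets of Links.}\label{sec:flat}

Fix a constant $K\ge1$, and call a set \emph{admissible} if it is $4K$-flat and $2$-bounded. This section proves the following, for arbitrary powers.

\begin{theorem}\label{thm:flat}
Given positive weights $W$ on the links, we can find in polynomial time a $K$-flat $3$-bounded set whose weight is $\Omega(W(S))$ for every admissible set $S$.
\end{theorem}

The core is Algorithm \alg{Peel} in Fig.~\ref{fig:peel}. Given integer demands $b_v\ge0$, it produces $K$-flat $3$-bounded sets $V_1,\dots,V_m$ such that each link $v$ lies in exactly $b_v$ of them.

\begin{figure}[htbp]
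\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\>Algorithm \alg{Peel}$(b)$\\
\>\>for $j=1,2,\dots$, while some demand is unmet, do\\
\>\>\>$U_j\leftarrow\{v: v\text{ lies in fewer than $b_v$ of }V_1,\dots,V_{j-1}\}$\\
\>\>\>$A_j\leftarrow$ an equilibrium of $U_j$; \ $V_j\leftarrow\emptyset$\\
\>\>\>for $w\in A_j$ in non-increasing order of reach do\\
\>\>\>\>if some $v\in V_j$ has $d(w,v)\le Kt_v$, add $w$ to $A_j(v)$ for one such $v$\\
\>\>\>\>else add $w$ to $V_j$ and set $A_j(w)\leftarrow\{w\}$
\end{tabbing}
\caption{Covering demands by flat sets}\label{fig:peel}
\end{figure}

\begin{lemma}\label{lem:cert}
There is a constant $C\ge1$ with the following property. If \alg{Peel} takes $m$ steps, then in time polynomial in $n$ and $m$ we can compute $y\in[0,1]^n$ such that $\sum_vb_vy_v=m$, and $y(S)\le C$ for every admissible $S$.
\end{lemma}

\subsection{A Random Walk Certificate.}

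We now prove Lemma~\ref{lem:cert}. We may assume $m\ge1$, and we ignore links with $b_v=0$, giving them $y_v=0$. Note that $U_1\supseteq U_2\supseteq\dots\supseteq U_m$. Choose constants $G>3$ and $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:G}
2\sqrt{3\cdot4^\alpha}\,\bigl(G^{-1/2}+\varepsilon c^{-1/2}\bigr)\le\tfrac12 .
\end{equation}

\myparagraph{The walk.}
The states are the pairs $(u,j)$ with $u\in U_j$, and we start at any state $(u,m)$. A \emph{round} from $(u,j)$ goes as follows. Let $i$ be the largest index with $i\le j$ and $h_{A_i}(u)\ge GT_u$, or $0$ if there is none.
\begin{enumerate}
\item For each step $l$ with $i<l\le j$, pay each $v\in V_l$ the amount $h_{A_l(v)}(u)/\bigl(b_v\,h_{A_l}(u)\bigr)$.
\item If $i=0$, stop. If $i=j$, let $A=A_i$. Otherwise let $A=A_{i+1}$ with probability $\varepsilon$, and $A=A_i$ with probability $1-\varepsilon$.
\item Pick $w\in A$ with probability $P_wk(w,u)/h_A(u)$, and move to $(w,i)$.
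\end{enumerate}
Since $G>3$, a round with $i=j$ is followed by a round with $i<j$. So the walk ends, and it pays for each of the $m$ steps exactly once.

Let $y_v$ be the expected total payment to $v$. It can be computed by dynamic programming over the states. The sets $A_l(v)$, $v\in V_l$, partition $A_l$, so $\sum_vb_vy_v=m$. On every run, each link is paid at most $1$ in total. It remains to bound $y(S)$ for a fixed admissible set $S$.

\myparagraph{Neighborhoods.}
For $v\in S$, let $N_v$ be the union of the sets $A_l(v)$ over all $l$ with $v\in V_l$. Every $w\in N_v$ has $d(w,v)\le Kt_v$ and $\rho(w,v)\le(K+2)t_v$. The sets $N_v$ are disjoint, as $S$ is $4K$-flat.

\begin{claim}\label{cl:others}
For each $v\in S$ let $X_v\subseteq N_v$ be $3$-bounded. Then for all $v\in S$ and $w\in N_v$,
\[
\sum_{v'\in S\setminus\{v\}}h_{X_{v'}}(w)=O(T_w).
\]
\end{claim}

\begin{proof}
Let $l$ be the first step with $v\in V_l$. Then $X_v\subseteq U_l$, so $h_{X_v}\le(3/c)h_{A_l}$ on $X_v$. Lemma~\ref{lem:dom} gives $h_{X_v}(v)=O(h_{A_l}(v))=O(T_v)$. Hence $P(X_v)=O(t_v^\alpha T_v)=O(P_v)$, for every $v\in S$.

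For $w\in N_v$ and $w'\in N_{v'}$ with $v'\ne v$, flatness gives $\rho(w,w')\ge d(v,v')/2\ge\rho(v,v')/3$. The sum is therefore $O(h_S(v))=O(T_v)$. Finally, if $w\in A_j(v)$, then $3T_w\ge h_{A_j}(w)\ge P_vk(v,w)\ge(K+2)^{-\alpha}T_v$.
\end{proof}

Let $E_v$ be an equilibrium of $N_v$. For $S'\subseteq S$ put
\[
E(S')=\bigcup_{v\in S'}E_v,\qquad Z_{S'}(u)=h_{E(S')}(u)/T_u .
\]

Consider a round from $(u,j)$ with $i<j$, and a subset $S'\subseteq S$. For each $v\in S'$ that is paid in the round, let $B_v$ be the set $A_l(v)$, $i<l\le j$, with the largest field at $u$. Let $B$ be the union of these sets. Then $B\subseteq U_{i+1}$, and $B$ is $O(1)$-bounded by Claim~\ref{cl:others}. Each $v$ is paid at most $b_v$ times, and $h_{A_l}(u)\ge cT_u$ for $l\le j$. Thus
\begin{equation}\label{eq:pay}
\text{the round pays $S'$ at most }\ h_B(u)/(cT_u).
\end{equation}
Lemma~\ref{lem:dom} gives both $h_B(u)=O(h_{A_{i+1}}(u))=O(T_u)$ and $h_{B_v}(u)=O(h_{E_v}(u))$. So the payment to $S'$ is $O(\min(1,Z_{S'}(u)))$.

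\begin{claim}\label{cl:small}
From a state $(u,j)$ onwards, the expected total payment to $S'$ is $O\bigl(\sqrt{Z_{S'}(u)}\bigr)$.
\end{claim}

\begin{proof}
Write $Z=Z_{S'}$, and suppose the walk moves from $u$ to a random $w\in A$. For $\lambda>0$, let $A'=\{w\in A:Z(w)>\lambda\}$. As $A$ is $3$-bounded, we have $h_{A'}\le(3/\lambda)h_{E(S')}$ on $A'$. By Lemma~\ref{lem:dom},
\[
\Pr[Z(w)>\lambda]=\frac{h_{A'}(u)}{h_A(u)}\le\frac a\lambda,\qquad\text{where } a=3\cdot4^\alpha Z(u)\frac{T_u}{h_A(u)} .
\]
Hence $\mathbb E\sqrt{Z(w)}\le\int_0^\infty\min(1,a/x^2)\,dx=2\sqrt a$. We have $h_A(u)\ge GT_u$ when $A=A_i$, and $h_A(u)\ge cT_u$ when $A=A_{i+1}$. By (\ref{eq:G}), each round at least halves the expectation of $\sqrt Z$. A round pays $O(\min(1,Z))=O(\sqrt Z)$, so the expected payments are bounded by a geometric series.
\end{proof}

For a constant $Q$, call a link $w$ \emph{calm} if $Z_{S\setminus\{v\}}(w)\le Q$ for some $v\in S$. Once the walk is at a calm link, the expected further payment to $S$ is $O(1)$. Indeed, $v$ receives at most $1$, and Claim~\ref{cl:small} covers $S\setminus\{v\}$. The next claim shows that the walk cannot pay much to $S$ without reaching a calm link.

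\begin{claim}\label{cl:calm}
Let $Q$ be a large enough constant. A round with $i>0$ that pays $f$ to $S$ moves to a calm link with probability $\Omega(f)$.
\end{claim}

\begin{proof}
We may assume $i<j$. Take $B$ as above, for $S'=S$. Split $A_{i+1}$ into its calm links $A^+$ and the rest $A^-$.

Let $w\in B_v$. On $A^-$ we have $h_{A^-}\le(3/Q)h_{E(S\setminus\{v\})}$. Lemma~\ref{lem:dom} and Claim~\ref{cl:others} then give $h_{A^-}(w)=O(T_w/Q)$, which is at most $cT_w/2$ for large $Q$. As $w\in U_{i+1}$, it follows that $h_{A^+}(w)\ge cT_w/2$.

Since $B$ is $O(1)$-bounded, a second use of Lemma~\ref{lem:dom} gives $h_B(u)=O(h_{A^+}(u))$. The walk moves into $A^+$ with probability at least $\varepsilon h_{A^+}(u)/(GT_u)$. By (\ref{eq:pay}), this is $\Omega(f)$.
\end{proof}

Sum Claim~\ref{cl:calm} over the rounds up to the first move to a calm link. That first move happens at most once, so the rounds with $i>0$ among them pay $O(1)$ to $S$ in expectation. The single round with $i=0$ pays $O(1)$, and we have seen that the rounds after that move pay $O(1)$ in expectation. This proves Lemma~\ref{lem:cert}. \qed

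\subsection{From Covering to Packing.}

\begin{proof}[Proof of Thm.~\ref{thm:flat}]
Scale the weights so that the largest is $1$. Let $S$ be a heaviest admissible set. Single links are admissible, so $W(S)\ge1$.

Start with $x=0\in[0,1]^n$, and repeat the following $4n^2+1$ times. Run \alg{Peel} with $b_v=\lfloor4nx_v\rfloor$. Let $g=-y$ if $m>8Cn$, and $g=W$ otherwise. Replace $x$ by $x+g/(2n)$, with each coordinate clipped to $[0,1]$. At the end, output the heaviest set $V_j$ seen.

Suppose that some iteration has $m\le8Cn$ and $W\cdot x\ge W(S)/2$. Then
\[
\sum_jW(V_j)\ge4n\,W\cdot x-n\ge nW(S),
\]
and one of the sets weighs at least $W(S)/(8C)$.

In any other iteration, $g\cdot(\mathbf 1_S-x)\ge1/2$. This is clear when $g=W$. When $g=-y$, it follows from $y\cdot x\ge m/(4n)>2C$ and $y(S)\le C$. As $\|g\|^2\le n$, such an iteration decreases $\|x-\mathbf 1_S\|^2$ by at least $1/(4n)$. This can happen at most $4n^2$ times.
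\end{proof}

\section{Arbitrary Fixed Power.}\label{sec:general}

We now prove Thm.~\ref{thm:main}. For each link $v$, the algorithm builds a set $X(v)$ that looks from a distance like the single link $v$. It then applies Thm.~\ref{thm:flat} with the weights $|X(v)|$.

Let $R=2000$ and $D_0=\max(4R,2^{\alpha+2})$. Choose a constant $M$ so large that $\delta=(R+2)/M$ satisfies $\delta\le1/R$ and $\delta^\alpha\le1/4$. Call distinct links $u,v$ \emph{compatible} if $d_{uv}\ge Mp_uq_v$ and $d_{vu}\ge Mp_vq_u$.

Suppose $u,v$ are compatible, $t_u\le t_v$ and $d(u,v)\le Rt_v$. Then $d_{uv},d_{vu}\le(R+2)p_vq_v$, so $p_u\le\delta p_v$ and $q_u\le\delta q_v$. Hence
\begin{equation}\label{eq:nest}
P_u\le\delta^\alpha P_v,\qquad T_u\ge\delta^{-\alpha}T_v,\qquad t_u\le\delta^2t_v .
\end{equation}
We say that $u$ \emph{continues} $v$ if they are compatible, $t_u\le t_v$ and $d(u,v)\le Rt_v/2$.

A set $F$ is \emph{$D$-spread} if it is $D$-flat and
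\[
\sum_{u'\in F\setminus\{u\}}P_{u'}/d(u,u')^\alpha\le T_u/D\qquad\text{for all }u\in F.
\]
A link $u$ is a \emph{candidate} for $v$ if $d(u,v)\le Rt_v/2$, $t_u\le t_v/2$ and $T_u\ge2T_v$. A \emph{$D$-filling} of $v$ is a $D$-spread set $F$ of candidates with $P(F)\le P_v/D$. The following lemma is proved in Section~\ref{sec:merge}. Its point is that it gives up slack but no weight.

\begin{lemma}\label{lem:merge}
Let $z\ge2$ be an integer, and let the candidates for $v$ have positive integer weights $W$. We can find a $D_0$-filling $F$ of $v$ with $W(F)\ge\min(z,W(F^*))$ for every $D$-filling $F^*$ of $v$,
\begin{enumerate}
\item[(a)] with $D=z^{O(1)}$, in polynomial time;
\item[(b)] with $D=O(1)$, in time $2^{O(z^3)}$ times a polynomial.
\end{enumerate}
\end{lemma}

We may take $D\ge16R$ in both parts, and assume $n\ge2$. The algorithm is given in Fig.~\ref{fig:cap}, where $\gamma$ is a constant fixed below. It runs in polynomial time because $z_1=O(\log\log n)$.

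\begin{figure}[htbp]
\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\>Algorithm \alg{Cap}\\
\>\>$z_3\leftarrow n$; \ $z_2\leftarrow\lceil\gamma\log_2z_3\rceil$; \ $z_1\leftarrow\lceil\gamma\log_2z_2\rceil$\\
\>\>for each link $v$ in non-decreasing order of reach do\\
\>\>\>with weights $|X(u)|$, compute three fillings of $v$:\\
\>\>\>\>by Lemma~\ref{lem:merge}(b) for $z_1$, and by Lemma~\ref{lem:merge}(a) for $z_2$ and $z_3$\\
\>\>\>$X(v)\leftarrow$ the largest of the following sets:\\
\>\>\>\>$\{v\}$; \ $\{v\}\cup X(u)$ for $u$ continuing $v$; \ $\bigcup_{u\in F}X(u)$ for the three fillings $F$\\
\>\>$V\leftarrow$ the set of Thm.~\ref{thm:flat}, with $K=4$ and unit weights\\
\>\>$V'\leftarrow$ the set of Thm.~\ref{thm:flat}, with $K=4R$ and weights $|X(v)|$\\
\>\>$Y\leftarrow$ the larger of $V$ and $\bigcup_{v\in V'}X(v)$\\
\>\>split $Y$ into feasible sets by Prop.~\ref{prop:signal}, and output the largest
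\end{tabbing}
\caption{Capacity with arbitrary powers}\label{fig:cap}
\end{figure}

\subsection{Bounding the Interference.}

\begin{lemma}\label{lem:piece}
All endpoints of links in $X(v)$ lie within $Rt_v$ of $r_v$. Moreover, $P(X(v))\le2P_v$, and $I_{X(v)}(w)\le2T_w-T_v$ for all $w\in X(v)$.
\end{lemma}

\begin{proof}
We use induction. The first two statements follow directly from (\ref{eq:nest}) and the definitions. The third is trivial when $X(v)=\{v\}$.

Let $X(v)=\{v\}\cup X(u)$. All links of $X(u)$ have smaller reach than $v$, so $v\notin X(u)$. Their endpoints lie within $(R+1)t_u$ of both endpoints of $u$, while $d_{uv},d_{vu}\ge Mt_u\ge2(R+1)t_u$. So each $w\in X(u)$ has $d_{wv}\ge Mp_uq_v/2$ and $d_{vw}\ge Mp_vq_u/2$. The interference on $v$ is thus at most $2(2/M)^\alpha T_v\le T_v$. The interference of $v$ on $w$ is at most $(2/M)^\alpha T_u\le T_u/2$.

Let $X(v)=\bigcup_{u\in F}X(u)$. As $F$ is $4R$-flat, the sets $X(u)$ are disjoint, and $d_{w'w}\ge d(u,u')/2$ for $w\in X(u)$, $w'\in X(u')$, $u\ne u'$. So the other sets add at most $2^{\alpha+1}T_u/D_0\le T_u/2$ to the interference on $w$.

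In both cases, $w\in X(u)$ receives at most $2T_w-T_u/2\le2T_w-T_v$ in total.
\end{proof}

The set $V'$ is $4R$-flat and $3$-bounded. By the same estimate, the sets $X(v)$, $v\in V'$, are disjoint, and a link $w\in X(v)$ receives interference $O(T_v)$ from the other sets. Lemma~\ref{lem:piece} implies $T_v\le2T_w$. Hence $Y$ splits into $O(1)$ feasible sets, and it remains to show that $Y$ is large.

\subsection{The Structure of a Feasible Set.}

Let $S$ be an $M^\alpha$-signal set and $\kappa\in\{20,80,320\}$. We build the \emph{$\kappa$-forest} of $S$ by inserting its links in non-decreasing order of reach. Each link $v$ enters as a root. If some earlier root $u$ has $d(u,v)\le\kappa t_v$, then all earlier roots $u$ with $d(u,v)\le3\kappa t_v$ become children of $v$. Otherwise $v$ is a leaf. The two radii create a gap around any link with a single child.

A link counts as its own descendant. Two links are \emph{unrelated} if neither descends from the other.

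\begin{lemma}\label{lem:forest}
The $\kappa$-forest has the following properties.
\begin{enumerate}
\item[(a)] Every child continues its parent. Every descendant $w$ of $v$ has $d(w,v)\le(3\kappa+1)t_v$, and $d(w,v)\le(\kappa+1)t_v$ if $v$ has exactly one child.
\item[(b)] Unrelated links $u,v$ have $d(u,v)\ge(\kappa-1)\max(t_u,t_v)$.
\item[(c)] If $v$ has exactly one child, $w$ descends from $v$, and $u$ is unrelated to $v$, then $d(u,w)\ge t_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction from (\ref{eq:nest}), since $3\kappa\le R/2$ and $(3\kappa+1)\delta^2\le1$.

For (b), let $u$ be inserted before $v$, and let $u^*$ be the root above $u$ just before $v$ is inserted. It does not become a child of $v$. So $d(u^*,v)>\kappa t_v$, and even $d(u^*,v)>3\kappa t_v$ if $v$ has a child. If $d(u^*,v)\le Rt_v$, then (a) and (\ref{eq:nest}) give $d(u,u^*)\le t_v$. Otherwise $d(u,v)\ge(R-3\kappa-1)t_v\ge3\kappa t_v$. Either way $d(u,v)\ge(\kappa-1)t_v$, and $d(u,v)\ge(3\kappa-1)t_v$ if $v$ has a child.

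The last bound, together with (a), gives (c) when $u$ is inserted before $v$. Otherwise $t_u\ge t_v$, and we apply (b) to the unrelated links $u,w$.
\end{proof}

Let $S^{\le z}$ be the set of links with at most $z$ descendants.

\begin{lemma}\label{lem:count}
Suppose the $\kappa$-forest of $S$ has $\Lambda$ leaves, and let $(z,D)$ be the parameters of one of the three fillings in \alg{Cap}. Then there is a $16R$-flat set $F\subseteq S$ with
\[
\sum_{u\in F}|X(u)|\ \ge\ |S^{\le z}|-O(\Lambda\log D).
\]
\end{lemma}

\begin{proof}
Let $g=\lceil\log_2D\rceil$. A \emph{tower} is a maximal downward path $v_1,\dots,v_m$ in $S^{\le z}$ whose links each have exactly one child. It is \emph{long} if $m\ge g+2$. For a long tower, call $v_1$ its \emph{top} and $v_{g+1}$ its \emph{entry}, and call the links $v_{g+1},\dots,v_{m-1}$ \emph{counted}.

Fewer than $2\Lambda$ links are leaves or have several children, and each tower ends just above its own such link. So at most $2\Lambda(g+2)$ links of $S^{\le z}$ are not counted.

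Consider long towers with pairwise unrelated tops. Let $F$ be the set of their entries, and write $\hat u$ for the top above $u\in F$. We claim that $F$ is $D$-spread. By (\ref{eq:nest}), $t_u<t_{\hat u}/D$, $P_u\le P_{\hat u}/D$ and $T_u\ge T_{\hat u}$. For distinct $u,w\in F$, Lemma~\ref{lem:forest}(c) gives $d(u,w)\ge\max(t_{\hat u},t_{\hat w})$. So $F$ is $D$-flat, and $d_{\hat w\hat u}\le(2\kappa+5)d(u,w)\le Md(u,w)$. Therefore
\[
\sum_{w\in F\setminus\{u\}}\frac{P_w}{d(u,w)^\alpha}\le\frac{M^\alpha}D\,I_S(\hat u)\le\frac{T_u}D ,
\]
as claimed. If all the tops are proper descendants of a link $v$, then $F$ is a $D$-filling of $v$. Indeed, its links are candidates by Lemma~\ref{lem:forest}(a) and (\ref{eq:nest}). Also $d_{\hat uv}\le Mt_v$, so $\sum_uP_{\hat u}\le M^\alpha t_v^\alpha I_S(v)\le P_v$.

We show from the bottom up that, for every entry $u$, $|X(u)|$ is at least the number of counted descendants of $u$. Take a long tower $v_1,\dots,v_m$. The entries of the topmost long towers below $v_m$ form a $D$-filling of $v_m$. By induction, its weight is at least the number of counted descendants of $v_m$, and that number is at most $z$. By Lemma~\ref{lem:merge}, $|X(v_m)|$ is at least that number too. Since $v_{i+1}$ continues $v_i$, we have $|X(v_i)|\ge1+|X(v_{i+1})|$ for $i<m$. This completes the induction.

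The entries of the topmost long towers of the whole forest form the required set.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Choose $\gamma\ge2$ so that the loss in Lemma~\ref{lem:count} is at most $\gamma\Lambda/8$ for the filling of Lemma~\ref{lem:merge}(b), and at most $\gamma\Lambda\log_2(z)/8$ for that of Lemma~\ref{lem:merge}(a). By Prop.~\ref{prop:signal}, some $M^\alpha$-signal set $S$ is within a constant factor of the optimum in size.

Suppose the $20$-forest of $S$ has at least $|S|/\gamma$ leaves. They form a $16$-flat $2$-bounded set, by Lemma~\ref{lem:forest}(b). So $|V|=\Omega(|S|)$, and we are done.

Otherwise, let $S_1=S$, $S_2=S_1\setminus S_1^{\le z_1}$ and $S_3=S_2\setminus S_2^{\le z_2}$, where $S_1,S_2,S_3$ carry their own forests with $\kappa=20,80,320$ respectively. Since $4\kappa-1>3\kappa+1$, Lemma~\ref{lem:forest}(a,b) shows that the leaves of $S_{i+1}$ are unrelated in the forest of $S_i$. Each has more than $z_i$ descendants there, so $S_{i+1}$ has at most $|S|/z_i$ leaves.

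By the choice of the $z_i$, the loss in Lemma~\ref{lem:count} for $S_i$ and $z_i$ is at most $|S|/8$ in all three cases. The three sets $S_i^{\le z_i}$ partition $S$, so one of them has at least $|S|/3$ links. We obtain a $16R$-flat $2$-bounded set $F$ with $\sum_{u\in F}|X(u)|\ge|S|/5$. Thm.~\ref{thm:flat} then gives $|Y|=\Omega(|S|)$.
\end{proof}

\section{Merging Without Loss.}\label{sec:merge}

This section proves Lemma~\ref{lem:merge}. As the weights are positive integers, we may assume $1\le|F^*|\le z$.

\subsection{Polynomial Slack.}

With polynomial slack only pairwise conflicts matter, and these nearly form a partial order.

\begin{proof}[Proof of Lemma~\ref{lem:merge}(a)]
Let $H=\max(D_0,(D_0z)^{1/\alpha})$ and $D=\max(D_0z,16H,(16H)^\alpha)$. Discard the candidates with power above $P_v/(D_0z)$. The links of $F^*$ remain, and any two of them satisfy
\begin{equation}\label{eq:far}
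d(u,u')\ge16H\max(t_u,t_{u'},p_uq_{u'},p_{u'}q_u).
\end{equation}
Write $u\succ w$ if $p_u\ge3p_w$, $q_w\ge3q_u$ and $d(u,w)\le Hp_uq_w$. This is a strict partial order, since $u\succ w\succ x$ gives $d(u,x)\le H(p_uq_w+p_wq_x)\le Hp_uq_x$. A maximum-weight antichain in a partial order can be found in polynomial time \cite[Ch.~14]{S03}.

Process the candidates $u$ in non-decreasing order of reach, defining reduced weights $W'$. Let $J(u)$ be the set of earlier candidates $w$ that are incomparable with $u$ and have $d(u,w)\le3Ht_u$. Let $Y_u$ be a $W'$-heaviest antichain in $J(u)$, and put
\[
W'(u)=\max\bigl(0,\,W(u)-W'(Y_u)\bigr).
\]
Finally, let $Y$ be a $W'$-heaviest antichain among all candidates, with zero-weight links omitted.

We first show $W'(Y)\ge W(F^*)$. Every $w\in J(u)$ has $p_w<3p_u$. Otherwise $t_w\le t_u$ would give $q_u\ge3q_w$, and $d(u,w)\le Hp_wq_u$ would give $w\succ u$. Symmetrically, $q_w<3q_u$. Now take distinct $u,u'\in F^*$, $w\in Y_u\cup\{u\}$ and $w'\in Y_{u'}\cup\{u'\}$. By (\ref{eq:far}), $d(w,w')\ge10Hp_uq_{u'}>Hp_wq_{w'}$. So the sets $Y_u\cup\{u\}$, $u\in F^*$, are disjoint and their union is an antichain. Its reduced weight is at least $W(F^*)$.

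Next, repeatedly move the last remaining link $u$ of $Y$ to $F$, and delete $J(u)$ from $Y$. Such a step removes reduced weight at most $W'(u)+W'(Y_u)=W(u)$. So $W(F)\ge W(F^*)$, and $F$ is a $3H$-flat antichain.

Distinct $u,w\in F$ have $d(u,w)>Hp_uq_w$. Otherwise $u\not\succ w$ would force $p_u<3p_w$ or $q_w<3q_u$, contradicting flatness. Thus $P_u/d(u,w)^\alpha\le T_w/(D_0z)$. If $|F|>z$, keep any $z$ of its links. The result is a $D_0$-filling of the required weight.
\end{proof}

\subsection{Constant Slack.}

With constant slack, interference must be summed. We use dynamic programming over clusters. The next lemma limits the number of cluster positions that we need to try.

\begin{lemma}\label{lem:rep}
Given a finite set $X$ in a metric space and an integer $j\ge0$, we can find in time $(2j+2)^j|X|^{O(1)}$ a set $X'\subseteq X$ of size at most $(2j+2)^j$ with the following property. For all $x\in X$ and all points $y_1,\dots,y_j$, some $x'\in X'$ has $d(x',y_i)\ge d(x,y_i)/6$ for every $i$.
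\end{lemma}

\begin{proof}
If $|X|\le j+1$, take $X$. If $j=0$, take any point. Otherwise farthest-first traversal gives $j+1$ centers and a number $a>0$ such that the centers are at mutual distance at least $a$, and their balls of radius $a$ cover $X$. Let $X'$ consist of the centers and the sets found recursively, with parameter $j-1$, in these balls.

Suppose all $d(x,y_i)<3a$. Each $y_i$ is closer than $a/2$ to at most one center, so some center works. Suppose instead that $d(x,y_i)\ge3a$ for some $i$, and take a ball containing $x$. All its points are at distance at least $d(x,y_i)/3$ from $y_i$. Induction within that ball handles the other $j-1$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}(b)]
Let $\eta=1+1/z$. The \emph{grid} consists of $0$ and the integer powers of $\eta$. A \emph{type} is a tuple $(x,\sigma,m,f,\omega)$, where $x$ is a candidate, $\sigma$ is a power of two, $m$ and $f$ are grid values, and $\omega\in\{1,\dots,z\}$. A set $A$ of candidates \emph{has} this type if it is $D_0$-flat, $P(A)\le m$, $W(A)\ge\omega$, and every $u\in A$ satisfies
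\[
d(u,x)+D_0t_u\le\sigma,\qquad f+\sum_{u'\in A\setminus\{u\}}\frac{P_{u'}}{d(u,u')^\alpha}\le\frac{T_u}{D_0}.
\]
So $\sigma$ is a radius and $f$ is an allowance for outside interference. The nonzero values needed below lie in ranges of polynomial logarithmic length, determined by the input. We restrict attention to these, which leaves polynomially many types.

\myparagraph{The table.}
Let $\Gamma=2\cdot600^{z^2}$ and $\Gamma'=4z^2\Gamma^\alpha$. In increasing order of $\sigma$, we try to store a set of each type. We try all single links, and then all \emph{patterns}. A pattern has between $2$ and $z$ parts, and specifies:
\begin{itemize}
\item powers of two $\theta_{ij}=\theta_{ji}\le\sigma$ for $i\ne j$, all within a factor $\Gamma$ of each other;
\item positive grid values $m_i$ with sum at most $m$, where $m_1\ge m_2$, and $m_2\ge m_i\ge m_2/\Gamma'$ for $i>2$;
\item values $\omega_i\in\{1,\dots,z\}$ with sum at least $\omega$.
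\end{itemize}
Let $\sigma_i=\min_j\theta_{ij}/4$, and let $f_i$ be $f+\sum_{j\ne i}m_j(2/\theta_{ij})^\alpha$ rounded up to the grid. Let $X_i$ be the set of candidates $x'$ with $d(x',x)+\sigma_i\le\sigma$ for which a set of type $(x',\sigma_i,m_i,f_i,\omega_i)$ is stored.

Suppose we find $x_i\in X_i$ with $d(x_i,x_j)\ge\theta_{ij}$ for all $i\ne j$. Links $u,u'$ in the $i$-th and $j$-th stored sets then have $d(u,u')\ge\theta_{ij}/2+D_0(t_u+t_{u'})$. So the union of these sets has type $(x,\sigma,m,f,\omega)$, and we store it.

We search for the $x_i$ exhaustively in the subsets $X_i'$ given by Lemma~\ref{lem:rep} with parameter $z-1$. The search succeeds whenever some choice of $x_i\in X_i$ has $d(x_i,x_j)\ge36\theta_{ij}$. To see this, replace the $x_i$ by representatives one at a time; each distance shrinks at most twice, by a factor of at most $6$ each time. The number of patterns and the cost of each search are $2^{O(z^3)}$ times a polynomial.

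We output the heaviest stored set of a type with $m\le P_v/D_0$, or the empty set if there is none. This is a $D_0$-filling.

\myparagraph{Analysis.}
Let $\xi=61\cdot288^\alpha$ and $D=\max(288,3\xi)D_0$. For nonempty $A\subseteq F^*$, put
\[
\varphi(A)=\min_{u\in A}\ \sum_{u'\in F^*\setminus A}P_{u'}/d(u,u')^\alpha .
\]
We show by induction on $|A|$ that a set is stored for every type with $x\in A$ and
\begin{equation}\label{eq:type}
\sigma\ge\max(2\diam A,\,D_0t_x),\quad m\ge\eta^{3|A|}P(A),\quad f\le\xi\eta^{z-|A|}\varphi(A),\quad \omega\le W(A).
\end{equation}
Taking $A=F^*$ and $f=0$ then proves the lemma, since $\eta^{3z+1}P(F^*)\le P_v/D_0$.

If $A=\{x\}$, then $f\le3\xi T_x/D\le T_x/D_0$, so $A$ itself has the type.

Let $|A|\ge2$. There are fewer than $z^2$ distances within $A$. So for some $\tau$ with $\diam(A)/600^{z^2}\le\tau\le\diam A$, none of them lies in $[\tau/600,\tau)$. Hence $A$ splits into at least two parts $A_1,A_2,\dots$ of diameter below $\tau/600$, at mutual distance at least $\tau$. Number them by non-increasing power, and pick $x_i\in A_i$.

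We define a pattern. Let $\theta_{ij}$ be the power of two in $(d(x_i,x_j)/72,\ d(x_i,x_j)/36]$. Let $\omega_i=\min(z,W(A_i))$ and $\mu_i=\eta^{3|A|-3}P(A_i)$. Obtain $m_1,m_2$ by rounding $\mu_1,\mu_2$ up to the grid. For $i>2$, obtain $m_i$ by rounding up $\max(\mu_i,m_2/\Gamma')$. Then $m_i\le\eta(\mu_i+m_2/\Gamma')$, so $\sum_im_i\le\eta^2\sum_i\mu_i\le m$. The other requirements on a pattern are immediate.

For the radii, $\sigma_i>\min_jd(x_i,x_j)/288\ge\max(2\diam A_i,D_0t_{x_i})$, since $F^*$ is $D$-flat. Also $d(x_i,x)+\sigma_i\le2\diam A\le\sigma$.

For the allowances, fix $i$ and take $l\in\{1,2\}\setminus\{i\}$. By the choice of $\Gamma'$, we have $\sum_{j\ne i}(m_2/\Gamma')\theta_{ij}^{-\alpha}\le\mu_l\theta_{il}^{-\alpha}$. Hence
\[
\sum_{j\ne i}m_j\Bigl(\frac2{\theta_{ij}}\Bigr)^\alpha
\le2\eta\sum_{j\ne i}\mu_j\Bigl(\frac2{\theta_{ij}}\Bigr)^\alpha
\le\xi\sum_{j\ne i}\frac{P(A_j)}{(2d(x_i,x_j))^\alpha}
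\le\xi\bigl(\varphi(A_i)-\varphi(A)\bigr).
\]
It follows that $f_i\le\xi\eta^{z-|A|+1}\varphi(A_i)\le\xi\eta^{z-|A_i|}\varphi(A_i)$.

So $(x_i,\sigma_i,m_i,f_i,\omega_i)$ satisfies (\ref{eq:type}) for $A_i$, and $x_i\in X_i$ by induction. As $d(x_i,x_j)\ge36\theta_{ij}$, the search succeeds.
\end{proof}

\section{Scheduling and Weighted Capacity.}

Under uniform power, links of a signal set cannot be nested, so Section~\ref{sec:flat} applies directly.

\begin{proof}[Proof of Thm.~\ref{thm:uniform}]
Take $K=4$. When all powers are equal, (\ref{eq:nest}) cannot hold, so every $M^\alpha$-signal set is $R$-flat. By Prop.~\ref{prop:signal}, every feasible set therefore splits into $O(1)$ admissible sets. Recall that every $4$-flat $3$-bounded set splits into $O(1)$ feasible sets. The result on weighted capacity now follows from Thm.~\ref{thm:flat}.

For scheduling, run \alg{Peel} with all $b_v=1$, and split each $V_j$ into feasible sets. This gives a schedule with $O(m)$ slots. The vector $y$ of Lemma~\ref{lem:cert} has total weight $m$, and weight $O(1)$ on each feasible set. So every schedule has $\Omega(m)$ slots.
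\end{proof}

The same proof, with $M$ chosen so that $\delta^\alpha<1/a$, works whenever there is a constant $a$ such that no two links have both $P_u<P_v/a$ and $T_u>aT_v$. For general powers, the usual reductions to capacity give the following.

\begin{corollary}
Scheduling and weighted capacity have $O(\log n)$-approximation algorithms for every given power assignment in every metric.
\end{corollary}

\begin{proof}
For scheduling, apply Thm.~\ref{thm:main} repeatedly. If $\chi$ slots suffice, each application removes an $\Omega(1/\chi)$ fraction of the remaining links. For weighted capacity, discard the links whose weight is below $1/(2n)$ times the largest. Group the rest into $O(\log n)$ classes with weights within a factor of two, apply Thm.~\ref{thm:main} to each class, and keep the heaviest result.
\end{proof}

Whether these two ratios can be made constant remains open, even for mean power. Our argument discards a few links at each branching of the forest, and with weights those links may carry most of the optimum.

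\appendix

\section{Proofs of the Field Lemmas.}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Any four links satisfy the Ptolemy-type inequality
\begin{equation}\label{eq:ptolemy}
\rho(u,w)\rho(x,y)\le4\max\bigl(\rho(u,y)\rho(w,x),\ \rho(w,y)\rho(u,x)\bigr).
\end{equation}
Indeed, by symmetry let $\rho(u,y)$ be the least of the four distances on the right. Then $\rho(u,w)\le2\rho(w,y)$ and $\rho(x,y)\le2\rho(u,x)$.

Fix $x$, and assume $A\ne\emptyset$. Let $\pi\in[0,\infty)^A$ minimize
\[
\tfrac12\sum_{u,w\in A}\pi_u\pi_wk(u,w)-\sum_{u\in A}\pi_uk(x,u).
\]
The minimum exists because $k$ is positive. Put $g(y)=\sum_{w\in A}\pi_wk(w,y)$. The first-order conditions say that $g(u)\ge k(x,u)$ for $u\in A$, with equality when $\pi_u>0$. In particular $\pi\ne0$.

Given a link $y$, choose $u$ in the support of $\pi$ to minimize $\rho(u,y)/\rho(u,x)$. For each $w$ in the support, the second term attains the maximum in (\ref{eq:ptolemy}). So $k(w,y)\le4^\alpha k(w,u)k(x,y)/k(x,u)$. Summing against $\pi$ gives $g(y)\le4^\alpha k(x,y)$. Therefore
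\[
h_A(x)\le\sum_{u\in A}P_ug(u)=\sum_{w\in A}\pi_wh_A(w)\le\lambda\sum_{w\in A}\pi_wh_B(w)=\lambda\sum_{y\in B}P_yg(y)\le4^\alpha\lambda h_B(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Start with $A'=A=\emptyset$. Scan $U$ in non-increasing order of tolerance, adding $v$ to $A'$ if currently $h_{A'}(v)<T_v$. Then scan $A'$ in the reverse order, adding $v$ to $A$ if currently $h_A(v)<T_v$. The set $A$ is $3$-bounded, and $h_A(v)\ge2^{-\alpha}T_v$ for all $v\in A'$.

Now let $u\in U\setminus A'$, and let $B$ be the shortest prefix of $A'$ with $h_B(u)\ge T_u$. All links of $B$ precede $u$. For $w\in B$, let $B_{<w}$ and $B_{>w}$ be the parts of $B$ before and after $w$. The triangle inequality gives
\[
k(u,w)k(w,w')\le2^\alpha k(u,w')\bigl(k(u,w)+k(w,w')\bigr).
\]
If $w$ precedes $w'$ in $B$, then $T_w\ge\max(T_u,T_{w'})$. Exchanging the order of summation, we get
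\[
\sum_{w\in B}P_wk(u,w)\frac{h_{B_{>w}}(w)}{T_w}
\le2^\alpha\sum_{w'\in B}P_{w'}k(u,w')\Bigl(\frac{h_{B_{<w'}}(u)}{T_u}+\frac{h_{B_{<w'}}(w')}{T_{w'}}\Bigr)
\le2^{\alpha+1}h_B(u).
\]
By Markov's inequality, the set $B'=\{w\in B:h_{B_{>w}}(w)\le2^{\alpha+2}T_w\}$ has $h_{B'}(u)\ge h_B(u)/2\ge T_u/2$. It is a $(2+2^{\alpha+2})$-bounded subset of $A'$, so $h_{B'}=O(h_A)$ on $B'$. Lemma~\ref{lem:dom} now gives $h_A(u)=\Omega(T_u)$.
\end{proof}

\end{document}
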